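\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Fun}{\mathrm{Fun}}
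\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\co}{\mathrm{co}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Abelian Duality as an Isomorphism of Prefactorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliott described abelian duality for the local observables of generalized Maxwell theories as a correspondence, in which duals are not unique and expectation values require a cohomological hypothesis. We show that duality becomes an isomorphism of prefactorization algebras when one includes magnetic sources and imposes the Schwinger--Dyson equations for finite translations. This holds on every open set, in every degree, for every torus and with $\theta$-terms. The isomorphism preserves expectation values, and it is the only morphism that exchanges Wilson and 't Hooft operators. We also determine exactly which observables have a dual that needs no magnetic source.
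\end{abstract}

\tableofcontents

\section{Introduction and Motivation}

\emph{Abelian duality} relates a gauge theory on an $n$-manifold, with gauge group a torus $T$ and with $p$-form curvature, to a theory with the dual torus, $(n-p)$-form curvature and inverse coupling. Our goal is to prove that it identifies the local quantum observables of the two Euclidean theories. For partition functions the duality goes back to Witten \cite{Witten} and Verlinde \cite{Verlinde}, and Donnelly, Michel and Wall \cite{DMW} analysed it in all degrees. Its effect on particular operators was computed by Kapustin and Tikhonov \cite{KT} and by Beasley \cite{Beasley}. On globally hyperbolic Lorentzian manifolds Becker, Benini, Schenkel and Szabo \cite{BBSS}, following Freed, Moore and Segal \cite{FMS}, obtained an isomorphism between the $C^*$-algebras that quantize the groups of classical solutions. Recently Elliott, Gwilliam, Saberi and Williams \cite{EGSW} proved that the two \emph{classical} theories are equivalent, as sheaves of derived stacks, once their charges are discretized.

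The closest result to ours is Elliott's theorem on quantum observables \cite[Theorem 1.1]{Elliott}. It assigns a non-unique dual to an observable on an open set $U$, and equates the expectation values when $H^p(U;\ZZ)=0$. His construction applies to polynomials in the curvature: one extends the polynomial from closed forms to all forms and takes a Fourier transform. The result depends on the extension, so duality appears as a correspondence of prefactorization algebras rather than a map. Holonomies around non-bounding cycles are not covered, and the expectation value of a general function of the topological sector is left open.

We remove these restrictions. Our prefactorization algebra $\Obs$ consists of functions on fields with magnetic sources, modulo changes of variable in the functional integral. It contains the classes of polynomials in the curvature, of functions of the topological sector (torsion included), and of smeared Wilson and 't Hooft operators. Call an observable \emph{ordinary} if it can be represented without a magnetic source.

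\begin{theorem}\label{main}
Let $X$ be a closed connected oriented Riemannian $n$-manifold, and let $p+q=n$ with $p,q\ge1$. Let $\Obs$ be the observables of the theory of degree $p$ with gauge group $T=V/\Lambda$ and coupling $\kappa$, which may include a $\theta$-term if $p=q$. Let $\wt\Obs$ be those of the theory of degree $q$ with gauge group $T^\vee$ and coupling $\kappa^{-1}$.
\begin{enumerate}
\item There is exactly one morphism of prefactorization algebras $\DD\colon\Obs\to\wt\Obs$ that exchanges Wilson and 't Hooft operators as in \eqref{exchange}. It is an isomorphism. On polynomials in the curvature it is given by Elliott's Fourier transform, for any choice of extension.
\item The functional integral identifies $\Obs(X)$ with $\CC$. For every open $U\subset X$ and every $\OO\in\Obs(U)$,
\[\langle\OO\rangle_T=\langle\DD\OO\rangle_{T^\vee}.\]
With a $\theta$-term the normalizing integral may vanish. It then vanishes in both theories, and the unnormalized integrals agree up to a non-zero constant independent of $U$ and $\OO$.
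\item An element of $\Obs(U)$ is zero if and only if, for some compact domain $Y\subset U$ on whose interior it is represented, all its correlation functions with Wilson and 't Hooft operators in $U\setminus Y$ vanish. In particular $\DD\OO$ is determined by its correlation functions.
\item The observable $\DD\OO$ is ordinary if and only if $\OO$ has electric charge zero in $H^{q+1}_c(U;\Lambda^\vee)\cong H_{p-1}(U;\Lambda^\vee)$.
\item The BV complexes of Section \ref{sectionComplex} have cohomology only in degree zero, so there are quasi-isomorphisms of prefactorization algebras $\BV\to\Obs\cong\wt\Obs\leftarrow\wt\BV$.
\end{enumerate}
\end{theorem}

The construction of $\DD$ does not use compactness, so the isomorphism exists on any oriented Riemannian manifold. There is no conflict with the last remark of \cite{Elliott}, which argues that there is no natural choice of dual \emph{function}. The different choices differ by Schwinger--Dyson relations, and so define the same quantum observable.

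\begin{remark}
One would like to replace ``prefactorization'' by ``factorization'' in the theorem. For $n\ge3$ this is impossible: no factorization subalgebra of $\Obs$ contains the Wilson and 't Hooft operators (Corollary \ref{nodescent}). We do not study descent for $n=2$. Our observables are smeared, and they obey a growth condition that makes the sum over sectors converge.
\end{remark}

The paper is organized as follows. Section \ref{sectionBV} contains the analysis we need, all of which is finite-dimensional. In Section \ref{sectionMaxwell} we construct the observables and their BV complex, and in Section \ref{sectionExp} we compute the functional integral. In Section \ref{sectionDuality} we construct $\DD$, compare expectation values and prove uniqueness.

\section{The BV Formalism with Finite Translations}\label{sectionBV}

\subsection{Translations and Schwartz Functions}

Let $S$ be an action functional on a finite-dimensional abelian Lie group, and let $v$ be an invariant vector field. The BV differential sends $\OO v$ to $\partial_v\OO-\OO\,\partial_vS$, which is the derivative at $t=0$ of $\OO(A+tv)e^{S(A)-S(A+tv)}$. So it expresses the invariance of Haar measure under infinitesimal translations. These cannot compare different components of the group, and therefore we will impose invariance under \emph{all} translations. Buchholz and Fredenhagen \cite{BF} use such an integrated Schwinger--Dyson equation in Lorentzian signature.

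Write $e(t)=e^{2\pi it}$. Let $E$ be a finite-dimensional Euclidean space with Schwartz space $\cS(E)$. For a subgroup $G\subset E$ put $G^\perp=\{x:\langle x,G\rangle\subset\ZZ\}$, so that $G^{\perp\perp}$ is the closure of $G$. Put $t_g\psi=\psi(\cdot+g)$, and for closed $G$ define
\[I_G=\sum_{g\in G}(t_g-1)\cS(E),\qquad J_G=\sum_{g\in G}\big(e(\langle g,\cdot\rangle)-1\big)\cS(E),\qquad \Av_G\psi=\int_Gt_g\psi\,\d g.\]
The sums are algebraic. A closed subgroup has a \emph{basis}, meaning linearly independent vectors with $G=\RR g_1+\dots+\RR g_a+\ZZ g_{a+1}+\dots+\ZZ g_r$. Put $s_i=\partial_{g_i}$ for $i\le a$ and $s_i=t_{g_i}-1$ for $i>a$.

\begin{lemma}\label{schwartz}
Let $G$ and $K$ be closed subgroups of $E$ with $G\subset K^\perp$.
\begin{enumerate}
\item[(a)] $J_G$ consists of the Schwartz functions that vanish on $G^\perp$.
\item[(b)] $I_G=\sum_is_i\cS(E)$.
\item[(c)] $\psi\in I_G+J_K$ if and only if $\Av_G\psi$ vanishes on $K^\perp$.
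\end{enumerate}
\end{lemma}

\begin{proof}
Complete the functions $x_i=\langle g_i,x\rangle$ to linear coordinates. Put $f_i=x_i$ and $Z_i=\{0\}$ for $i\le a$, and $f_i=e(x_i)-1$ and $Z_i=\ZZ$ for $i>a$. Choose $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta(0)=1$, and set
\[\Pi_i\psi=\sum_{z\in Z_i}\eta(x_i-z)\,\psi|_{x_i=z}.\]
The Schwartz function $(1-\Pi_i)\psi$ vanishes where $f_i$ does, so it lies in $f_i\cS(E)$ by Taylor's formula. If $\psi$ vanishes on $G^\perp$ then $\Pi_1\cdots\Pi_r\psi=0$, and telescoping gives $\psi\in\sum f_i\cS(E)$.

Next we show that $x_i\cS(E)\subset J_G$ for $i\le a$, by a device of Meisters \cite{Meisters}. Put $u_1(t)=(e(t)-1)/t$, $u_2(t)=(e(\sqrt2t)-1)/t$ and $u=|u_1|^2+|u_2|^2$. The function $u$ has no zeros. For integers $k\neq0$ and $l$ we have $|\sqrt2k-l|\ge1/(\sqrt2|k|+|l|)$. Applying this to the integers nearest to $t$ and $\sqrt2t$ gives $u(t)\ge c(1+|t|)^{-4}$ for some $c>0$. So $\bar u_1/u$ and $\bar u_2/u$ are multipliers of the Schwartz space, and the claim follows from
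\[t=(e(t)-1)\,\bar u_1/u+(e(\sqrt2t)-1)\,\bar u_2/u.\]
Elements of $J_G$ vanish on $G^\perp$, so we have proved (a) and also $J_G=\sum f_i\cS(E)$. The Fourier transform now gives (b). It also shows that $I_G$ consists of the functions whose Fourier transform vanishes on $G^\perp$. In particular $I_G$ contains the kernel of $\Av_G$.

In (c) the condition is necessary because $K^\perp$ is stable under $G$. Conversely, choose a compactly supported smooth function $\zeta$ on the span of $G$ with $\Av_G\zeta=1$, and pull it back to $E$ by orthogonal projection. Then $\zeta\Av_G\psi$ is Schwartz and vanishes on $K^\perp$, so it lies in $J_K$. The difference $\psi-\zeta\Av_G\psi$ is killed by $\Av_G$, so it lies in $I_G$.
\end{proof}

\subsection{Functions of a $p$-form}

Fix a Euclidean space $V\ne0$ and a full lattice $\Lambda\subset V$. Put $\Lambda^\vee=\Lambda^\perp$, $T=V/\Lambda$ and $T^\vee=V/\Lambda^\vee$. Let $U$ be an oriented Riemannian $n$-manifold. Forms take values in $V$, wedge products are contracted using the inner product, and $\langle\,,\rangle$ is the bilinear $L^2$-pairing. The isometry $\star=(-1)^{pq}\ast\colon\Omega^p\to\Omega^q$ satisfies $\int\star y\wedge x=\langle y,x\rangle$.

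A \emph{coupling} is a symmetric operator $\kappa=\kappa_0+i\theta\ast$ on complex $p$-forms, where $\kappa_0,\theta\in\mathrm{End}(V)$, the operator $\kappa_0$ is positive definite, and $\theta=0$ unless $p=q$. The action is
\[S(F)=\pi\langle F,\kappa F\rangle.\]
The inverse $\kappa^{-1}$ is again a coupling. Indeed, for $p=q$ the operators $a+ib\ast$ form a finite-dimensional real algebra, and the real part of $\kappa^{-1}$ is $\kappa^{-1}\kappa_0\bar\kappa^{-1}>0$. The \emph{dual theory} has data $(q,\Lambda^\vee,\kappa^{-1})$. We mark its objects with a tilde.

A finite-dimensional subspace $E\subset\Omega^p_c(U)$ is \emph{admissible} if it is stable under $\mathrm{End}(V)$ and, when $p=q$, under $\ast$. Every finite subset of $\Omega^p_c(U)$ lies in such a subspace. Define $P_E\colon\Omega^p(U)\to E$ by $\langle P_EF,x\rangle=\langle F,x\rangle$ for $x\in E$.

\begin{definition}
A function $\phi\colon\Omega^p(U)\to\CC$ is \emph{based on} an admissible $E$ if $\phi=\phi\circ P_E$ and $\phi_E:=(\phi e^{-S})|_E$ is a Schwartz function. Let $\cS^p(U)$ be the space of functions based on some $E$.
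\end{definition}

If $E\subset E'$ are admissible, then $S$ splits as a sum over $E$ and its orthogonal complement in $E'$. So $\phi$ is also based on $E'$, and $\phi_{E'}$ is the product of $\phi_E$ with a Gaussian on the complement. The space $\cS^p(U)$ contains the polynomials in the functions $\langle\beta,F\rangle$. For $\beta\in\Omega^p_c(U)$ and $\gamma\in\Omega^q_c(U)$ it is preserved by
\[(\tau_\beta\phi)(F)=\phi(F+\beta)\,e^{-2\pi\langle F,\kappa\beta\rangle-S(\beta)},\qquad(\mu_\gamma\phi)(F)=e\big(\textstyle\int\gamma\wedge F\big)\phi(F),\]
and $(\tau_\beta\phi)_E=t_\beta\phi_E$ if $\beta\in E$.

Following \cite[Section 5.1]{Elliott}, define $\hat\phi\in\wt\cS^q(U)$, based on $\star E$, by
\[\hat\phi_{\star E}(\star y)=\int_E\phi_E(x)\,e(\langle y,x\rangle)\,\d x\Big/\int_Ee^{-S(x)}\,\d x.\]
This formula sends the Gaussian $e^{-S}$ to $e^{-\wt S}$, so $\hat\phi$ does not depend on $E$, and $\hat1=1$. The map $\phi\mapsto\hat\phi$ is bijective, is multiplicative for functions coming from disjoint open sets, and satisfies
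\begin{equation}\label{fourier}
\widehat{\tau_\beta\phi}=e\big(-\textstyle\int\wt F\wedge\beta\big)\hat\phi,\qquad\widehat{\mu_\gamma\phi}=\tau_\gamma\hat\phi.
\end{equation}
Elliott's couplings $R$ and $1/2R$ are recovered by taking $\kappa=R^2/\pi$ and using $2\pi\wt F$ as the dual variable.

\section{Maxwell Theories with Sources as Prefactorization Algebras}\label{sectionMaxwell}

Call $U$ \emph{tame} if it is diffeomorphic to the interior of a compact manifold with possibly empty boundary. We assume this until we pass to general open sets in Definition \ref{defObs}. A \emph{compact domain} is a compact submanifold of codimension zero with smooth boundary.

We use Poincar\'e--Lefschetz duality for tame $U$ in two forms. First, $H^{n-k}_c(U;\Lambda^\vee)$ and $H^{n-k}(U;\Lambda^\vee)$ are the Pontryagin duals of the compact Lie groups $H^k(U;T)$ and $H^k_c(U;T)$ respectively. Second, the images of $H^q_c(U;\Lambda^\vee)$ and $H^p(U;\Lambda)$ in real cohomology are dual lattices.

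\subsection{Fields with Sources}

As in \cite{Freed}, a magnetic source is a differential cocycle, and a field is a trivialization of it. Here is a convenient model. Let $\mathcal C^k(-;T)$ be the sheafification of the smooth singular $k$-cochains with values in $T$, and likewise for other coefficients. These sheaves form a fine resolution of the constant sheaf \cite[Chapter 5]{Warner}. For $k\ge1$, integration modulo $\Lambda$ embeds $\Omega^k$ in $\mathcal C^k(-;T)$.

\begin{definition}
A \emph{field} on $U$ is a pair $A=(a,F)\in\mathcal C^{p-1}(U;T)\times\Omega^p(U)$ such that $j(A):=F-\delta a$ has compact support. We call $F$ its \emph{curvature} and $j(A)$ its \emph{source}. More generally, a \emph{source} is a cochain $j\in\mathcal C^p_c(U;T)$ such that $\omega=\delta j$ is a form. We write $\cF_j(U)$ for the set of fields with source $j$.
\end{definition}

Fields form a group. Because the sheaves are fine, a field can be cut off outside any neighbourhood of a compact set without changing it near that set. The source-free fields $\cF_0(U)$, modulo the fields $(\delta\lambda,0)$, form the group $\hat H^p(U)$ of differential characters \cite{CS}. Curvature maps $\hat H^p(U)$ onto the group $\Omega^p_\Lambda(U)$ of closed forms with periods in $\Lambda$. Its kernel is the group $H^{p-1}(U;T)$ of classes of \emph{flat} fields. A form $v\in\Omega^{p-1}(U)$ gives the source-free field $\iota v=(v,\d v)$.

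Lift a source $j$ to a $V$-valued cochain $\bar\jmath$ with the same support. Its \emph{charge} is
\[c(j)=[\omega-\delta\bar\jmath]\in H^{p+1}_c(U;\Lambda).\]
We call a compactly supported cohomology class \emph{allowed} if its image in the ordinary cohomology of $U$ is zero.

\begin{lemma}\label{sources}
\begin{enumerate}
\item[(a)] Every class in $H^{p+1}_c(U;\Lambda)$ is the charge of a source. The charge $c(j)$ is zero if and only if $j$ is the source of a compactly supported field.
\item[(b)] $\cF_j(U)$ is non-empty if and only if $c(j)$ is allowed.
\item[(c)] A form $\gamma\in\Omega^q_c(U)$ is the curvature of a compactly supported source-free dual field if and only if $\int\gamma\wedge F\in\ZZ$ for all $F\in\Omega^p_\Lambda(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By de Rham's theorem, every compactly supported integral cocycle has the form $\omega-\delta\bar\jmath$. If $j=F-\delta a$ and $\bar a$ lifts $a$, then
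\begin{equation}\label{integral}
z=F-\delta\bar a-\bar\jmath\quad\text{is $\Lambda$-valued, and}\quad\delta z=\omega-\delta\bar\jmath.
\end{equation}
Conversely, suppose $\omega-\delta\bar\jmath=\delta z$ with $z$ integral. Then $\omega=\d F$ for some $F$. After adding a closed form to $F$, the cocycle $F-\bar\jmath-z$ is a coboundary $\delta\bar a$, so $j=F-\delta a$. Both arguments work with and without compact supports, which proves (a) and (b). Each condition in (c) says that $\gamma$ is closed and that its class comes from $H^q_c(U;\Lambda^\vee)$.
\end{proof}

\subsection{Pairing a Field with a Dual Field}

Cheeger and Simons \cite[\S1]{CS} construct a natural, biadditive and graded commutative product of differential characters. For a source-free dual field $\wt A$ and a source-free field $A$, the product $\wt A\cdot A$ is an $\RR/\ZZ$-valued homomorphism on $(n-1)$-cycles. Its value on the boundary of a chain is the integral of $\wt F\wedge F$ over the chain. If $A$ is flat with class $u$, the product is the cup product of the characteristic class of $\wt A$ with $u$, up to a sign depending only on the degrees.

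For fields with sources, choose a compact domain $Y\subset U$ whose interior contains the supports of both sources, and set
\[\Phi(\wt A,A)=\int_Y\wt F\wedge F-(\wt A\cdot A)(\partial Y)\in\RR/\ZZ.\]
The boundary term is the action of the duality wall of \cite{KT}.

\begin{lemma}\label{pairing}
The pairing $\Phi$ is biadditive, gauge invariant and independent of $Y$. It has the following properties.
\begin{enumerate}
\item[(a)] If both sources are supported in a disjoint union of open sets $U_i$, then $\Phi=\sum\Phi_{U_i}$, where $\Phi_{U_i}$ is the pairing of the restrictions to $U_i$.
\item[(b)] It vanishes if both fields are source-free. It equals $\int_U\wt F\wedge F$ if either field has compact support.
\item[(c)] $\Phi(\wt A,\iota v)=(-1)^{q+1}\int\d\wt F\wedge v$.
\item[(d)] If $u$ is flat then $\Phi(\wt A,u)=\pm\int_Uc(j(\wt A))\cup u$, with a sign depending only on $p$ and $q$.
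\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $Y$ changes both terms by the same amount. For (a) take $Y$ to be a disjoint union. For (b) take $Y$ to be empty, or to contain the support of the field in its interior. For (c), cut $v$ off outside $Y$, apply (b) and integrate by parts. For (d), equation \eqref{integral} shows that the connecting map $H^q(\partial Y;\Lambda^\vee)\to H^{q+1}(Y,\partial Y;\Lambda^\vee)$ sends the characteristic class $[z]$ of $\wt A$ to the charge of its source. Now apply Stokes' formula to $z\cup u$.
\end{proof}

For $\eps\in H^{q+1}_c(U;\Lambda^\vee)$ we write $\eps(u)=\pm\int\eps\cup u$, with the sign in (d).

\subsection{The Quantum Prefactorization Algebra}

A \emph{Wilson character} is a homomorphism $\chi\colon\hat H^p(U)\to\RR/\ZZ$ such that $\chi(\iota v)=\int\xi\wedge v$ for some $\xi\in\Omega^{q+1}_c(U)$ and all $v$. These are the smooth characters of Harvey, Lawson and Zweck \cite{HLZ}, and one should think of them as smeared holonomies. The restriction of $\chi$ to $H^{p-1}(U;T)$ is continuous, because the identity component consists of the $\iota v$ with $v$ closed. It therefore has the form $u\mapsto\eps(u)$ for a unique class $\eps$, the \emph{electric charge} of $\chi$. The next lemma is a variant of the character duality of \cite{HLZ,BBSS2}.

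\begin{lemma}\label{characters}
A Wilson character of charge zero has the form $A\mapsto\int\gamma\wedge F$ with $\gamma\in\Omega^q_c(U)$. For any Wilson character $\chi$ the following are equivalent: its charge is allowed; it vanishes on compactly supported flat fields; it equals $\Phi(\wt A,-)$ for some dual field $\wt A$.
\end{lemma}

\begin{proof}
If the charge is zero then $\xi$ annihilates all closed forms, so $\xi=(-1)^{q+1}\d\gamma$ with $\gamma$ compactly supported. The character $\chi-\int\gamma\wedge F$ vanishes on flat fields and on all $\iota v$. It is thus a character of the lattice of de Rham classes $[F]$. Lifting it to a linear form expresses it as $\int\gamma'\wedge F$ with $\gamma'\in\Omega^q_c(U)$ closed. This proves the first claim.

The first two conditions are equivalent by Poincar\'e--Lefschetz duality. The third implies the second by Lemma \ref{pairing}(b). If the charge is allowed, Lemma \ref{sources} gives a dual field $\wt A$ whose source has this charge. By Lemma \ref{pairing}(c,d), $\chi-\Phi(\wt A,-)$ is a Wilson character of charge zero, so it equals $\Phi((0,\gamma),-)$ for some $\gamma$.
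\end{proof}

A \emph{Wilson function} on $\cF_j(U)$ is a nowhere vanishing function $w$ such that $w(A+B)=e(\chi(B))w(A)$ for some Wilson character $\chi$ and all source-free $B$. Let $\Fun(U)$ be the space of functions on fields spanned by the products
\[A\mapsto w(A)\phi(F)\ \text{ on }\cF_j(U),\ \text{ extended by zero,}\]
where $j$ is a source, $w$ is a Wilson function and $\phi\in\cS^p(U)$. Flat fields act on such a product through the character $\eps$, so $\Fun(U)=\bigoplus_{j,\eps}\Fun_{j,\eps}$. By Lemma \ref{characters}, $\Fun_{j,\eps}=w\cdot\cS^p(U)$ for any one Wilson function $w$ of charge $\eps$. A compactly supported field $B=(b,\beta)$ acts on $\Fun(U)$ by
\[(\tau_B\OO)(A)=\OO(A+B)\,e^{-2\pi\langle F,\kappa\beta\rangle-S(\beta)}.\]

Let $U_1,\dots,U_k\subset U$ be disjoint and tame, and let $\OO_i$ be supported on $\cF_{j_i}(U_i)$. The \emph{product} of the $\OO_i$ is the function $A\mapsto\prod\OO_i(A|_{U_i})$ on $\cF_{j_1+\dots+j_k}(U)$, and is zero if this set is empty. These products are associative, symmetric and compatible with translations. The following definition therefore gives a prefactorization algebra in the sense of \cite[Chapter 3]{CG}.

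\begin{definition}\label{defObs}
For tame $U$ put $\Obs^\circ(U)=\Fun(U)/\sum_B(\tau_B-1)\Fun(U)$. For an arbitrary open set $U$ the \emph{quantum observables} are
\[\Obs(U)=\colim_{U'}\Obs^\circ(U'),\]
where $U'$ runs over the directed set of tame relatively compact open subsets of $U$.
\end{definition}

The space $\Obs(U)$ is graded by the \emph{magnetic charge} $c(j)\in H^{p+1}_c(U;\Lambda)$ and the electric charge $\eps\in H^{q+1}_c(U;\Lambda^\vee)$. Charges add under products. By Lemma \ref{sources}(a), the ordinary observables are exactly those of magnetic charge zero.

In $\Obs^\circ(U)$ \emph{only allowed charges occur}. For the magnetic charge this is Lemma \ref{sources}(b). If $\eps$ is not allowed, then some compactly supported flat field acts on $\Fun_{j,\eps}$ by a scalar different from $1$.

\begin{example}\label{operators}
The \emph{'t Hooft operator} $\sT_j$ is the function $1$ on $\cF_j(U)$. For a dual source $\tilde\jmath$, the \emph{Wilson operator} $\sW_{\tilde\jmath}$ is the function $e(\Phi(\wt A,-))$ on $\cF_0(U)$, where $\wt A$ is any dual field with source $\tilde\jmath$. It is independent of $\wt A$ by Lemma \ref{pairing}(b). If there is no such field we set $\sW_{\tilde\jmath}=0$. These operators define compatible observables on all neighbourhoods of the supports of their sources.
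\end{example}

\begin{example}
Every function of the sector in $H^p(U;\Lambda)$ with at most exponential growth lies in $\Fun(U)$. To see this, split the group into torsion and free parts. Expand the function in characters of the torsion part, which are Wilson characters with $\xi=0$, and interpolate on the free part with bump functions.
\end{example}

We will use the following coordinates on a summand with allowed charges. Choose a field $A_0$ and a dual field $\wt A_0$, and put $w=e(\Phi(\wt A_0,-))$ on $\cF_{j(A_0)}(U)$. To $\phi$ based on $E$ we associate
\begin{equation}\label{chart}
\psi(x)=e\big(\textstyle\int\wt F_0\wedge x\big)\,\phi_E(P_EF_0+x)\in\cS(E).
\end{equation}
Let $G_E\subset E$ consist of the curvatures of compactly supported source-free fields, and let $K_E=(P_E\Omega^p_\Lambda(U))^\perp\subset E$. Then $G_E\subset K_E^\perp$. By Lemma \ref{sources}(c) for the dual theory, $G_E$ is closed and its identity component is $E\cap\d\Omega^{p-1}_c(U)$.

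\begin{lemma}\label{coordinates}
The function $w\phi$ is zero if and only if $\psi\in J_{K_E}$. If $B$ is compactly supported and source-free with curvature $\beta\in E$, then $\tau_B$ acts on $\psi$ as $t_\beta$.
\end{lemma}

\begin{proof}
The curvatures of the fields in $\cF_{j(A_0)}(U)$ form the coset $F_0+\Omega^p_\Lambda(U)$. So $w\phi=0$ if and only if $\psi$ vanishes on the closure $K_E^\perp$ of $P_E\Omega^p_\Lambda(U)$, and Lemma \ref{schwartz}(a) applies. The second claim follows from $w(A+B)=e(\int\wt F_0\wedge\beta)w(A)$.
\end{proof}

\subsection{The BV Complex}\label{sectionComplex}

We now check that nothing new appears if we impose translation invariance homologically. Put $H=\Omega^p_c(U)$ and $H_0=\d\Omega^{p-1}_c(U)$. Let $\cE'(H_0)$ be the union of the convolution algebras of compactly supported distributions on the finite-dimensional subspaces of $H_0$, and put
\[R(U)=\CC[H]\otimes_{\CC[H_0]}\cE'(H_0).\]
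This is the group algebra of $H$, enlarged so that we can differentiate in the directions that preserve the source.

Let $M(U)$ be the coinvariants of $\Fun(U)$ under the compactly supported fields $(b,0)$. These only change a source by a coboundary, and the stabilizer of a source acts through the compact group $H^{p-1}_c(U;T)$. The group $H$ acts on $M(U)$. On a summand with allowed charges, $\tau_{\iota v}$ depends only on $\d v$, and it is an ordinary translation in the coordinates \eqref{chart}. Hence the action extends to $R(U)$.

Define $\BV^\circ(U)$ to be the bar complex computing $\Tor^{R(U)}(\CC,M(U))$, placed in degrees $\le0$. Define $\BV(U)$ by the colimit of Definition \ref{defObs}. The shuffle product makes $\BV$ a prefactorization algebra of cochain complexes. The differential of $\OO\otimes\partial_{\d v}$ is, up to sign, the usual BV differential $\partial_v\OO-\OO\,\partial_vS$.

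\begin{prop}\label{acyclic}
The projection onto degree zero cohomology is a quasi-isomorphism $\BV\to\Obs$ of prefactorization algebras.
\end{prop}

\begin{proof}
It suffices to treat $\BV^\circ(U)$. Put $R_0=\colim_E\cE'(G_E)$. Then $R(U)$ is free over $R_0$, with basis a set of representatives for $H/\bigcup G_E$. Compactly supported fields permute the sources of a given charge transitively, with stabilizer the source-free ones. So $M(U)$ is the direct sum of the modules $R(U)\otimes_{R_0}\Fun_{j,\eps}$, one for each pair of allowed charges. By change of rings and Lemma \ref{coordinates}, each summand contributes
\[\colim_E\Tor^{\cE'(G_E)}\big(\CC,\cS(E)/J_{K_E}\big).\]

Choose a basis $g_1,\dots,g_r$ of $G_E$. The ring $\cE'(G_E)$ is a Laurent polynomial ring over $\cE'(\RR^a)$. By the Poincar\'e lemma for compactly supported currents, the Koszul complex of $s_1,\dots,s_r$ is a free resolution of $\CC$ over this ring. We claim that the sequence $s_i$ is regular on $\cS(E)/J_{K_E}$.

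Let $G^i\subset G_E$ be the subgroup with basis $g_1,\dots,g_i$, and suppose $s_{i+1}\psi\in I_{G^i}+J_{K_E}$. By Lemma \ref{schwartz}(c), for $x\in K_E^\perp$ the number $\Av_{G^i}\psi(x+Ng_{i+1})$ is independent of $N\in\ZZ$. It tends to zero as $N\to\infty$, so it vanishes, and $\psi\in I_{G^i}+J_{K_E}$. With Lemma \ref{schwartz}(b) this proves the claim. Thus the higher Tor groups vanish. The zeroth is $\cS(E)/(I_{G_E}+J_{K_E})$, which is the quotient by finite translations.
\end{proof}

\section{Expectation Values}\label{sectionExp}

Let $X$ be closed and connected, so that $\Obs(X)=\Obs^\circ(X)$. We regularize the functional integral by a spectral cutoff, as in \cite{Elliott}. Let $\hat H_N\subset\hat H^p(X)$ consist of the classes whose curvature lies in the sum of the eigenspaces of the Laplacian with eigenvalue at most $N$. This is a finite-dimensional Lie group. We normalize its Haar measure by $\int|e^{-S}|=1$.

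\begin{definition}
For $\OO$ supported on $\cF_j(X)$, choose $A_0\in\cF_j(X)$ and put
\[I(\OO)=\lim_{N\to\infty}\int_{\hat H_N}\OO(A_0+B)\,e^{-S(F_0+F_B)}\,\d B.\]
Extend $I$ linearly, and apply it to local observables through the structure maps. The \emph{expectation value} is $\langle\OO\rangle=I(\OO)/I(1)$, when $I(1)\ne0$. If $\theta=0$ then $I(1)=1$.
\end{definition}

Let $\cH$ be the space of harmonic $p$-forms and $\cH_\Lambda=\cH\cap\Omega^p_\Lambda(X)$. Call an admissible $E$ \emph{adapted} if $E=E_\ex\oplus\cH\oplus E_\co$, where $E_\ex$ consists of exact forms and $E_\co$ of coexact forms. For any admissible $E_0$, the span of $\cH$ and the Hodge components of $E_0$ is adapted. For adapted $E$ we have
\[L_E:=E_\ex\oplus\cH_\Lambda=E\cap\Omega^p_\Lambda(X)=P_E\Omega^p_\Lambda(X),\]
so on $X$ we have $G_E=K_E^\perp=L_E$. We normalize Haar measure on $L_E$ by $\int|e^{-S}|=1$.

\begin{prop}\label{global}
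The limit exists and is independent of $A_0$. It vanishes on observables of non-zero electric charge. If $\OO=\phi(F)$ on $\cF_j(X)$, and $\phi$ is based on an adapted $E$ containing $F_0$, then
\begin{equation}\label{formula}
I(\OO)=\int_{L_E}\phi_E(F_0+l)\,\d l.
\end{equation}
The functional $I$ descends to an isomorphism $\Obs(X)\to\CC$.
\end{prop}

\begin{proof}
To prove \eqref{formula}, replace $\OO$ by $\tau_{A_0}\OO$, so that $A_0=0$. A curvature below the cutoff has the form $h+x$, where $h\in\cH_\Lambda$ and $x$ lies in a finite-dimensional space $\Omega_N$ of exact forms. By Stokes' theorem $S(h+x)=S(h)+\pi(x,x)$, where $(x,y)=\langle x,\kappa_0y\rangle$. Our projections commute with $\kappa_0$, so they are also orthogonal for this inner product.

Under the Gaussian probability measure on $\Omega_N$, the vector $y=P_Ex\in E_\ex$ is Gaussian with covariance $C_N/2\pi$, where $C_N=P_EP_{\Omega_N}|_{E_\ex}$. We have $C_N\le1$ and $C_N\to1$. For large $N$ the density of $y$ is therefore
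\[(\det C_N)^{-1/2}e^{-\pi(y,C_N^{-1}y)}\le2e^{-\pi(y,y)},\]
and it converges to $e^{-\pi(y,y)}$. Since $\phi_E$ is Schwartz, the cutoff integrals converge absolutely for large $N$, and dominated convergence gives \eqref{formula}.

Now let $\OO=w\phi$. The modulus of $w$ is constant, so absolute convergence still holds. If the electric charge is non-zero, the integral over the compact subgroup $H^{p-1}(X;T)$ vanishes. If it is zero, $w$ can be absorbed into $\phi$ by Lemma \ref{characters}. Formula \eqref{formula}, with $E$ large, shows that $I$ is independent of $A_0$ and invariant under every $\tau_B$. It also shows that $I\ne0$.

On $X$ the only allowed charge is zero. So every element of $\Obs(X)$ is represented by a function $\phi(F)$ on $\cF_0(X)$. If $I(\phi)=0$ then $\Av_{L_E}\phi_E$ vanishes on $L_E$. Lemma \ref{schwartz}(c) gives $\phi_E\in I_{G_E}+J_{K_E}$, and the class of $\phi$ is zero by Lemma \ref{coordinates}.
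\end{proof}

In particular the prefactorization algebra itself determines the relative weights of the topological sectors.

\section{Fourier Duality for All Observables}\label{sectionDuality}

\subsection{Construction of the Isomorphism}

As in \cite{Elliott}, we compare the two theories through an intermediate space. We will show that both of its projections become isomorphisms when we divide by translations. Let $U$ be tame.

\begin{definition}
Let $j$ be a source and $\tilde\jmath$ a dual source, both with allowed charges. Functions $w$ on $\cF_j(U)$ and $\wt w$ on $\wt\cF_{\tilde\jmath}(U)$ are \emph{matched} if
\[w(A)=\wt w(\wt A)\,e(\Phi(\wt A,A))\qquad\text{for all }A\in\cF_j(U),\ \wt A\in\wt\cF_{\tilde\jmath}(U).\]
Let $\ell_{j,\tilde\jmath}$ be the space of matched pairs, and put $\cP(U)=\bigoplus_{j,\tilde\jmath}\ell_{j,\tilde\jmath}\otimes\cS^p(U)$.
\end{definition}

If $\wt A$ and $\wt A_0$ have the same source, then $\Phi(\wt A-\wt A_0,A)$ is independent of $A\in\cF_j(U)$ by Lemma \ref{pairing}(b). Hence $\ell_{j,\tilde\jmath}$ is a line, and $w$ ranges over the multiples of the Wilson function $e(\Phi(\wt A_0,-))$, whose charge is $c(\tilde\jmath)$.

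A compactly supported field $B=(b,\beta)$ and a compactly supported dual field $\wt B=(\tilde b,\gamma)$ act on $\cP(U)$ by
\begin{align*}
\tau_B\big((w,\wt w)\otimes\phi\big)&=\big(w(\cdot+B),\ \wt w\,e(\textstyle\int\wt F\wedge\beta)\big)\otimes\tau_\beta\phi,\\
\mu_{\wt B}\big((w,\wt w)\otimes\phi\big)&=\big(w\,e(-\textstyle\int\gamma\wedge F),\ \wt w(\cdot+\wt B)\big)\otimes\mu_\gamma\phi.
\end{align*}
The new pairs are matched by Lemma \ref{pairing}(b). Define $\rho\colon\cP(U)\to\Fun(U)$ by $\rho((w,\wt w)\otimes\phi)=w\phi$. Then $\rho\tau_B=\tau_B\rho$ and $\rho\mu_{\wt B}=\rho$.

\begin{prop}\label{presentation}
The map $\rho$ induces an isomorphism
\[\cP(U)\Big/\Big(\sum_B(\tau_B-1)\cP(U)+\sum_{\wt B}(\mu_{\wt B}-1)\cP(U)\Big)\longrightarrow\Obs^\circ(U).\]
\end{prop}

\begin{proof}
By Lemma \ref{characters}, the image of $\rho$ is the sum of the $\Fun_{j,\eps}$ with $\eps$ allowed. Translations preserve $\eps$, and the other summands vanish in $\Obs^\circ(U)$. So it suffices to show that $\ker\rho$ lies in $\sum(\mu_{\wt B}-1)\cP(U)$.

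The kernel is graded by $j$ and $c(\tilde\jmath)$, so consider a homogeneous element. By Lemma \ref{sources}(a), the operators $\mu_{\wt B}$ move all its terms to a single dual source. We may therefore assume it is $(w,\wt w)\otimes\phi$ with $w\ne0$ and $w\phi=0$. Lemma \ref{coordinates} gives a finite sum
\[\phi(F)=\sum_i\big(e(\langle k_i,F-F_0\rangle)-1\big)\phi_i(F),\qquad k_i\in K_E,\quad\phi_i\in\cS^p(U).\]
By Lemma \ref{sources}(c), $\star k_i$ is the curvature of a compactly supported source-free dual field $\wt B_i$. The function $e(-\langle k_i,F\rangle)$ is constant on $\cF_j(U)$, with value $e(-\langle k_i,F_0\rangle)$. Therefore
\[(w,\wt w)\otimes\phi=\sum_i(\mu_{\wt B_i}-1)\big((w,\wt w)\otimes\phi_i\big).\qedhere\]
\end{proof}

Put $\sigma=-(-1)^{pq}$.

\begin{theorem}\label{duality}
There is an isomorphism of prefactorization algebras $\DD\colon\Obs\to\wt\Obs$ with
\[\DD(w\phi)=\wt w\hat\phi\]
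for every matched pair $(w,\wt w)$ and every $\phi$. It sends magnetic and electric charges $(m,\eps)$ to $(\eps,\sigma m)$, and
\begin{equation}\label{exchange}
\DD\sW_{\tilde\jmath}=\wt\sT_{\tilde\jmath},\qquad\DD\sT_j=\wt\sW_{\sigma j}.
\end{equation}
\end{theorem}

\begin{proof}
By graded commutativity, the pairing of the dual theory satisfies $\wt\Phi(\sigma A,\wt A)=-\Phi(\wt A,A)$. Put $w^\sigma(A)=w(\sigma A)$. Then $(w,\wt w)$ is matched if and only if $(\wt w,w^\sigma)$ is matched in the dual theory. We get a bijection
\[\cP(U)\to\wt\cP(U),\qquad(w,\wt w)\otimes\phi\mapsto(\wt w,w^\sigma)\otimes\hat\phi.\]
By \eqref{fourier} and the identity $\sigma\beta\wedge\wt F=-\wt F\wedge\beta$, it carries $\tau_B$ to $\mu_{\sigma B}$ and $\mu_{\wt B}$ to $\tau_{\wt B}$. Proposition \ref{presentation}, applied to both theories, gives an isomorphism $\Obs^\circ(U)\to\wt\Obs{}^\circ(U)$ with the stated effect on charges. Taking $\phi=1$, with $\wt w=1$ or with $w=1$, gives \eqref{exchange} for allowed charges. For other charges both sides vanish.

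Now let $U_i\subset U$ be disjoint and tame, and take $(w_i,\wt w_i)\otimes\phi_i\in\cP(U_i)$ with sources $j_i$ and $\tilde\jmath_i$. Suppose the charges of $\sum j_i$ and $\sum\tilde\jmath_i$ are both allowed in $U$. Then $\prod w_i$ and $\prod\wt w_i$ are matched by Lemma \ref{pairing}(a), and the transform of $\prod\phi_i$ is $\prod\hat\phi_i$. If one of these charges is not allowed, the product vanishes in both theories. So $\DD$ commutes with the structure maps, and it passes to the colimit.
\end{proof}

The proof explains why duals were not unique in \cite{Elliott}. Changing the extension of a function from $\Omega^p_\Lambda(U)$ to $\Omega^p(U)$ is a relation of type $\mu$. The Fourier transform turns it into a Schwinger--Dyson relation of the dual theory.

\begin{example}
Let $\Lambda=\ZZ\subset\RR$, let $U$ be a tubular neighbourhood of a closed oriented $p$-dimensional submanifold $\Sigma$, and let $\gamma$ be a Thom form with $\int\gamma\wedge F=\int_\Sigma F$ for closed $F$. Here $H^p(U;\ZZ)\ne0$. The indicator function of the sector with flux $k$ through $\Sigma$ is $\int_0^1e(-tk)\,\mu_{t\gamma}1\,\d t$. Its dual is $\int_0^1e(-tk)\,\tau_{t\gamma}1\,\d t$. The class of $\tau_{t\gamma}1$ is $\wt\sT_{t\gamma}$, a defect that prescribes a holonomy $\pm t$ for the dual field around $\Sigma$.
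\end{example}

\subsection{Duality and Expectation Values}

\begin{corollary}\label{expectation}
There is a constant $c\neq0$ such that $\wt I(\DD\OO)=c\,I(\OO)$ for all open $U\subset X$ and all $\OO\in\Obs(U)$. In particular $I(1)\ne0$ if and only if $\wt I(1)\ne0$, and then $\langle\OO\rangle_T=\langle\DD\OO\rangle_{T^\vee}$.
\end{corollary}

\begin{proof}
By Proposition \ref{global}, $I$ and $\wt I\circ\DD$ are non-zero functionals on the line $\Obs(X)$. The map $\DD$ commutes with $\Obs(U)\to\Obs(X)$ and sends $1$ to $1$.
\end{proof}

\subsection{Wilson and 't Hooft Operators Determine the Duality}

It remains to show that there are no relations between observables beyond the ones we imposed. Let $Y$ be a non-empty compact domain in an open set $U\subset X$, with interior $\mathring Y$. Call $\OO\in\Obs^\circ(\mathring Y)$ \emph{null} if
\[I(\OO\cdot\sT_j\cdot\sW_{\tilde\jmath})=0\]
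for all $j$ and $\tilde\jmath$ with disjoint supports in $U\setminus Y$. We will use the unique continuation theorem of Aronszajn, Krzywicki and Szarski \cite{AKS}: a closed and coclosed form on a connected Riemannian manifold that vanishes on a non-empty open set vanishes everywhere.

\begin{theorem}\label{null}
A null observable has image zero in $\Obs(U)$.
\end{theorem}

\begin{proof}
If $Y=X$ this is Proposition \ref{global}. Otherwise attach a collar to get a relatively compact open subset $U_1=Y\cup(\partial Y\times[0,2))$ of $U$. Put $N_1=\partial Y\times(0,1)$ and $N_2=\partial Y\times(1,2)$. The inclusion $\mathring Y\subset U_1$ induces isomorphisms on cohomology, with and without compact supports. We show that a null $\OO$ vanishes in $\Obs^\circ(U_1)$.

\emph{Step 1: separating the charges.} Write $\OO=\sum\OO_\eps$, and fix $j$ and $\tilde\jmath$. Given a flat field $u$ on $U_1$, cut it off to a field $B=(b,0)$ that equals $u$ near $Y$ and whose support avoids those of $j$ and $\tilde\jmath$. Then
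\[\tau_B\big(\OO\cdot\sT_{j+j(B)}\cdot\sW_{\tilde\jmath}\big)=\sum_\eps e(\eps(u))\,\OO_\eps\cdot\sT_j\cdot\sW_{\tilde\jmath}.\]
The functional $I$ vanishes on the left side for every $u$. By linear independence of characters, each $\OO_\eps$ is null. By \eqref{exchange} and Corollary \ref{expectation}, $\DD$ identifies the null observables of the two theories. So the same argument in the dual theory separates the magnetic charges.

We may thus assume $\OO=w\phi$, with $w=e(\Phi(\wt A_0,-))$ on $\cF_{j(A_0)}(\mathring Y)$. Both sources are supported in $\mathring Y$ and their charges are allowed in $U_1$. After rescaling $w$ we may therefore take $A_0$ and $\wt A_0$ to be defined on $U_1$.

\emph{Step 2: computing the correlation functions.} Cut off $A_0$ in $N_1$ and $\wt A_0$ in $N_2$, obtaining fields $A_1$ and $\wt A_1$ on $X$. Let $B$ be any field on $X$ with source supported in $N_1$, and let $\wt B$ be any dual field on $X$ with source supported in $N_2$. Write $\beta$ and $\gamma$ for their curvatures. The sources
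\[j=j(A_1+B)-j(A_0),\qquad\tilde\jmath=j(\wt A_1+\wt B)-j(\wt A_0)\]
are supported in $N_1$ and $N_2$ respectively. For $A\in\cF_{j(A_1+B)}(X)$, Lemma \ref{pairing}(a,b) gives
\[\int_X(\wt F_1+\gamma)\wedge F=\Phi_{\mathring Y}(\wt A_0,A)+\Phi_{N_2}(\wt A_1+\wt B,A)+\big[\Phi_{\mathring Y}(\wt B,A)+\Phi_{N_1}(\wt A_1+\wt B,A)\big].\]
The bracket is independent of $A$, because each of its dual fields is source-free on the region concerned. Up to a non-zero constant, $\OO\cdot\sT_j\cdot\sW_{\tilde\jmath}$ is therefore the function $\mu_{\wt F_1+\gamma}\phi$ on $\cF_{j(A_1+B)}(X)$.

Let $\phi$ be based on $E_0\subset\Omega^p_c(\mathring Y)$. Let $E$ be the span of $\cH$ and the Hodge components of $E_0$. Define $\psi\in\cS(E)$ by \eqref{chart}, with $F_1$ and $\wt F_1$ in place of $F_0$ and $\wt F_0$. Apply \eqref{formula} in a larger adapted space. The directions orthogonal to $E$ contribute a Gaussian integral over a vector space, which is non-zero. So nullity implies
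\begin{equation}\label{zak}
\int_{L_E}\psi(x+l)\,e(\langle y,l\rangle)\,\d l=0
\end{equation}
for $x=P_E\beta$ and $y=P_E\star^{-1}\gamma$. (The left side is the Weil--Brezin transform of $\psi$.) As $B$ and $\wt B$ vary, these $x$ and $y$ run independently through two subgroups of $E$. Let $K$ and $G$ be their respective annihilators in $E$. By continuity, \eqref{zak} holds for all $x\in K^\perp$ and $y\in G^\perp$.

\emph{Step 3: the elements of $G$ and $K$ are supported in $Y$.} Outside $Y$ the three Hodge components of an element of $E_0$ sum to zero. So every element of $E$ is closed and coclosed on $X\setminus Y$. Let $g\in G$. We may take $\wt B=(0,t\gamma)$ for any $\gamma\in\Omega^q_c(N_2)$ and $t\in\RR$, so $g$ vanishes on $N_2$. Since $X$ is connected, every component of $X\setminus Y$ meets $N_2$. By unique continuation $g$ is supported in $Y$. The same argument with $N_1$ applies to $K$.

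Every source-free dual field on $U_1$ can be cut off in $N_2$ to give a field $\wt B$. Hence $g\in G$ pairs integrally with $\Omega^q_{\Lambda^\vee}(U_1)$. By Lemma \ref{sources}(c), $g$ is the curvature of a compactly supported source-free field on $U_1$. In particular $G\subset L_E$. Likewise every $k\in K$ pairs integrally with $\Omega^p_\Lambda(U_1)$. Finally $L_E\subset K^\perp$, because $B$ may be any source-free field on $X$.

\emph{Step 4: producing the relations.} Fix $x\in K^\perp$. The function $l\mapsto\Av_G\psi(x+l)$ on $L_E/G$ is continuous and integrable. Every character of $L_E/G$ has the form $e(\langle y,\cdot\rangle)$ with $y\in G^\perp$, so \eqref{zak} says that its Fourier transform is zero. Thus $\Av_G\psi$ vanishes on $K^\perp$, and Lemma \ref{schwartz}(c) gives $\psi\in I_G+J_K$. Since $F_1=F_0$ and $\wt F_1=\wt F_0$ on $Y$, undoing \eqref{chart} gives
\[\phi_E=\sum_i\Big(e\big(\textstyle\int\wt F_0\wedge g_i\big)t_{g_i}-1\Big)\psi_i+\displaystyle\sum_i\Big(e(\langle k_i,\cdot-F_0\rangle)-1\Big)\psi_i',\]
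with $g_i\in G$, $k_i\in K$ and $\psi_i,\psi_i'\in\cS(E)$.

Restrict this identity to the admissible space $E\cap\Omega^p_c(U_1)$, which contains $E_0$, $G$ and $K$. It becomes an identity in $\cS^p(U_1)$, which we multiply by $w$. By Step 3 the second sum vanishes on $\cF_{j(A_0)}(U_1)$. The first becomes $\sum(\tau_{B_i}-1)(w\phi_i)$, where $B_i$ is a compactly supported source-free field on $U_1$ with curvature $g_i$, and $\phi_i\in\cS^p(U_1)$. So $\OO=0$ in $\Obs^\circ(U_1)$.
\end{proof}

\begin{corollary}\label{unique}
The isomorphism $\DD$ is the only morphism of prefactorization algebras $\Obs\to\wt\Obs$ on $X$ that satisfies \eqref{exchange}.
\end{corollary}

\begin{proof}
Let $\DD'$ be another. For $y\in\cH$, the integral of the Wilson operator $e(\langle y,F\rangle)$ is a non-zero multiple of $\sum_{h\in\cH_\Lambda}e^{-S(h)}e(\langle y,h\rangle)$. This Fourier series is not identically zero. So some Wilson operator spans $\Obs(X)$, and $\DD'=\DD$ on $\Obs(X)$.

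Any element of $\Obs(U)$, for $U$ non-empty, comes from some $\OO\in\Obs(\mathring Y)$ with $Y\subset U$ a non-empty compact domain. In $\wt\Obs(X)$ we have
\[(\DD'\OO-\DD\OO)\cdot\wt\sW_{\sigma j}\cdot\wt\sT_{\tilde\jmath}=(\DD'-\DD)(\OO\cdot\sT_j\cdot\sW_{\tilde\jmath})=0.\]
So $\DD'\OO-\DD\OO$ is null, and it vanishes in $\wt\Obs(U)$ by Theorem \ref{null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 is Theorem \ref{duality} and Corollary \ref{unique}. For its last sentence take $j=\tilde\jmath=0$ and $w=\wt w=1$. Part 2 is Proposition \ref{global} and Corollary \ref{expectation}. One direction of part 3 is Theorem \ref{null}. For the other, an element that vanishes in the colimit $\Obs(U)$ already vanishes in some $\Obs^\circ(\mathring Y)$. Part 4 holds because $\DD$ turns electric charge into magnetic charge. Part 5 is Proposition \ref{acyclic}.
\end{proof}

We finish by showing that magnetic sources cannot be omitted, and that descent cannot be added.

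\begin{corollary}\label{sharp}
Let $U\subsetneq X$ be non-empty and tame. Every Wilson operator with allowed charge is non-zero in $\Obs(U)$. Consequently, all ordinary observables on $U$ have ordinary duals if and only if $H^{q+1}_c(U;\ZZ)\to H^{q+1}(U;\ZZ)$ is injective.
\end{corollary}

\begin{proof}
If the operator vanished, it would be null on a domain $Y$ obtained by removing a thin collar from $U$. Run the proof of Theorem \ref{null} with $\phi=1$ and $E=\cH$. A harmonic form supported in $Y$ is zero, so $G=K=0$. Step 4 then gives $\psi=0$, which is false. The second claim follows from Theorem \ref{main}(4), since only allowed charges occur.
\end{proof}

\begin{corollary}\label{nodescent}
If $n\ge3$, no subprefactorization algebra of $\Obs$ containing the Wilson and 't Hooft operators is a factorization algebra.
\end{corollary}

\begin{proof}
After applying $\DD$ if necessary, we may assume $p\ge2$. Choose an open set $U\cong S^{p-1}\times\RR^{q+1}$. Every class in $H^{q+1}_c(U;\Lambda^\vee)\cong\Lambda^\vee$ is allowed, because it vanishes on a slice $S^{p-1}\times\{x\}$ with $x$ large. By Corollary \ref{sharp} there is a non-zero Wilson operator on $U$ with non-zero charge.

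The finite disjoint unions of balls form a Weiss cover of $U$, and descent would require their observables to span those of $U$. But $H^{q+1}_c$ vanishes on a union of balls, since $q+1<n$. So all these observables have electric charge zero.
\end{proof}

\end{document}
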